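# A short proof of the gluing theorem for commutative idempotent involutive residuated lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jipsen, Tuyt and Valota proved that the finite commutative idempotent involutive residuated lattices are exactly the algebras obtained from finite Boolean algebras by gluing. They deduced that the monoidal order of a finite algebra is distributive, and conjectured the same for infinite algebras. We reverse the argument. A short computation shows that the monoidal order is always a distributive lattice, with join given by a term. This proves the conjecture and identifies the gluing map as the usual isomorphism between transposed intervals. The result is a short, self-contained proof of the gluing theorem.

## 1. Statement and background

### Definitions

Throughout, *algebra* means commutative idempotent involutive residuated lattice. We use the standard presentation [3, §3.3.5] as a structure $(C,\vee,\cdot,1,{}')$ such that

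- $(C,\vee)$ is a semilattice, with order $\le$;
- $(C,\cdot,1)$ is a commutative monoid satisfying $xx=x$;
- $x''=x$ and, with $0=1'$,

$$xy\le 0\iff x\le y'. \tag{R}$$

By (R) and commutativity, $'$ reverses the order, so $x\wedge y=(x'\vee y')'$ is a meet. Also
$$xz\le y\iff xzy'\le0\iff z\le (xy')',$$
so $x\to y=(xy')'$ is a residual. In particular, multiplication is monotone and distributes over $\vee$. Boolean algebras, including the one-element one, are algebras with $xy=x\wedge y$.

The *positive cone* is $C^+=\{x:1\le x\}$. The *monoidal order* is given by $x\sqsubseteq y\iff xy=x$. Its meet is multiplication.

**Gluing** [7, §5]. Let $A$ and $B$ be disjoint algebras. *Gluing data* consist of

- $a\in A$ with $a\le 1^A$ and $a\not\le 0^A$;
- $b\in B$ with $b\le 1^B$;
- a bijection $\varphi$ from $U=\{x\in A:a\sqsubseteq x\}$ to $D=\{y\in B:y\sqsubseteq b\}$ that preserves $\cdot$ and $\vee$ and satisfies $\varphi(a\vee0^A)=b\wedge b'$.

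Put $\psi(y)=\varphi^{-1}(yb)$ for $y\in B$. The *gluing* $A\oplus_\varphi B$ has universe $A\cup B$ and unit $1^B$. Its operations $\vee$, $\cdot$, $'$ extend those of $A$ and $B$, and for $x\in A$, $y\in B$,

$$xy=yx=x\,\psi(y),\qquad
x\vee y=y\vee x=\begin{cases}\varphi(x\vee a)\vee y&\text{if }x\le a',\\ x\vee\psi(y)&\text{otherwise.}\end{cases}$$

We check in Section 4 that these expressions are defined.

### The theorems

**Theorem 1** (Jipsen, Tuyt and Valota [7, Theorems 5.4 and 6.8, Corollary 6.9]).

(a) *Every gluing of two algebras is an algebra.*

(b) *Every algebra with finite positive cone is obtained from Boolean algebras by finitely many gluings.*

*In particular, the finite algebras are exactly the structures obtained from finite Boolean algebras by repeated gluing.*

Our proof rests on the following result.

**Theorem 2.** *In every algebra, $(C,\sqsubseteq)$ is a distributive lattice. Its join is*
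$$x\sqcup y=x(xe)'\vee y(ye)',\qquad\text{where } e=xx'\vee yy',$$
*and it satisfies $e\le x\sqcup y\le e'$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the original one [7]. It first partitions an algebra into Boolean algebras, and then uses thirteen further lemmas. Distributivity of $\sqsubseteq$ for finite algebras is deduced afterwards, by induction on gluings [7, Theorem 7.2]. The authors conjecture the general case and remark that they have no elegant definition of the join [7, §7.1].

Later work treats much larger classes by Płonka-type sums. Gil-Férez, Jipsen, Lodhia and Sugimoto [4, 5] treat locally integral involutive structures. Bonzio et al. [1, 2] and Jenei [6] treat balanced residuated structures. These sums are a different construction from $\oplus_\varphi$, and in general they produce partially ordered structures that need not be lattices.

### What is new

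1. Theorem 2 is, to my knowledge, new. It gives a term for the join and proves the conjecture of [7].
2. In part (b), the map $\varphi$ becomes the transposition isomorphism $x\mapsto x\sqcup d$ between two intervals of $(C,\sqsubseteq)$. This removes the main computations of [7, §§4 and 6].
3. In part (a), both operations are computed coordinatewise in a direct product. No case analysis on triples is needed.

The choice of where to cut an algebra in two is taken from [7]. No result of that paper, or of the later ones, is assumed.

## 2. Four elementary facts

Write $0_x=x\wedge x'$ and $1_x=x\vee x'=(0_x)'$. The following facts are well known (see [7, §§2–4] and [8]).

**(F1)** *$x\wedge y\le xy$, with equality if $x,y\le1$.*

Indeed, $x\wedge y=(x\wedge y)^2\le xy$. If $x,y\le 1$, then $xy\le x$ and $xy\le y$.

**(F2)** *$xx'=0_x\le0\le1\le1_x$.*

By (R), $xx'\le0$. Since $(xx')x=(xx')x'=xx'$, (R) also gives $xx'\le x'\wedge x$, and (F1) gives equality. The case $x=1$ shows $0\le1$. Applying $'$ to $0_x\le 0$ gives $1\le 1_x$.

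**(F3)** *$xy\le x$ if and only if $y\le1_x$.*

Both conditions say that $xx'y\le0$.

**(F4)** *If $x\le1$, then $0_x=0\cdot x$.*

Here $0\le x'$, so $0\cdot x\le 0_x\le 0\wedge x=0\cdot x$.

## 3. Proof of Theorem 2

Put $u=x(xe)'$, $v=y(ye)'$ and $w=u\vee v$, where $e=0_x\vee0_y$.

Since $e\le1$, we have $x'\le(xe)'$, and so $0_x\le u$. Since $ue=(xe)(xe)'\le0$, we have $u\le e'$. Likewise $0_y\le v\le e'$. Hence $e\le w\le e'$.

From $w\le e'\le1_x$ and (F3) we get $xw\le x$. From $w\ge u\vee e$ and (F2) we get
$$xw\ \ge\ x(xe)'\vee xe\ =\ x\big((xe)'\vee xe\big)\ \ge\ x .$$
So $x\sqsubseteq w$, and symmetrically $y\sqsubseteq w$.

For any $z$, it follows that $zw$ is a $\sqsubseteq$-upper bound of $zx$ and $zy$. If $t$ is another such bound, then $zxt=zx$ and $zyt=zy$, so
$$zwt=zxt\,(xe)'\vee zyt\,(ye)'=zx(xe)'\vee zy(ye)'=zw .$$
Thus $zw$ is their least upper bound. Taking $z=1$ shows that $x\sqcup y$ exists and equals $w$. For arbitrary $z$ we obtain $z(x\sqcup y)=zx\sqcup zy$. ∎

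In particular, $xy\sqsubseteq z$ implies $z=(x\sqcup z)(y\sqcup z)$. This gives distributivity in the semilattice sense, which is the form conjectured in [7].

## 4. Proof of Theorem 1(a)

The sets $U$ and $D$ are closed under $\cdot$, and under $\vee$ because multiplication distributes over it. If $x\in A$ and $x\le a'$, then $ax\le aa'\le a$. Hence $a(x\vee a)=a$, that is, $x\vee a\in U$. This applies in particular to $x=0^A$. So all expressions in the definition of the gluing make sense.

The map $\psi:B\to U$ preserves $\cdot$ and $\vee$, and $\psi\varphi$ is the identity on $U$. We have $\psi(1^B)=1^A$, because $b$ and $1^A$ are the units of $D$ and $U$. Also $a=a\psi(y)\le\psi(y)$ for all $y\in B$.

Let $B_\infty$ be $B$ with a new element $\infty$ that is absorbing for both $\cdot$ and $\vee$. Define $\lambda:A\to B_\infty$ by
$$\lambda(x)=\begin{cases}\varphi(x\vee a)&\text{if }x\le a',\\ \infty&\text{otherwise.}\end{cases}$$
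Then $\lambda$ preserves $\vee$, since $\varphi$ does. As $aa=a\not\le0^A$, we have $a\not\le a'$. Therefore $\lambda(\psi(y))=\infty$ for all $y\in B$.

In the rest of this section, $x$ ranges over $A$ and $y$ over $B$.

**Step 1: the monoid and semilattice laws.** The map $A\cup B\to A\times B_\infty$ given by $x\mapsto(x,\infty)$ and $y\mapsto(\psi(y),y)$ is injective and preserves products and the unit. So the gluing is a commutative idempotent monoid.

For joins, use instead
$$j(x)=(x,\lambda(x)),\qquad j(y)=(\psi(y),y).$$
This map is injective because $\lambda(\psi(y))=\infty\ne y$. It preserves joins within $A$ and within $B$. For a mixed pair,
$$j(x)\vee j(y)=\big(x\vee\psi(y),\ \lambda(x)\vee y\big).$$
If $x\not\le a'$, the second coordinate is $\infty$, and this pair is $j(x\vee\psi(y))$. If $x\le a'$, then $\psi(\lambda(x)\vee y)=x\vee a\vee\psi(y)=x\vee\psi(y)$, and the pair is $j(\lambda(x)\vee y)$. In both cases it is $j(x\vee y)$.

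So $\vee$ is a semilattice operation and $j$ is an order embedding. It follows that
$$x\le y\iff\lambda(x)\le y,\qquad\qquad y\le x\iff\psi(y)\le x. \tag{1}$$
In each case the other coordinate is automatic: $\lambda(x)\le y$ forces $x\le\psi(\lambda(x))\le\psi(y)$, and $\psi(y)\le x$ forces $\lambda(x)=\infty$.

**Step 2: two properties of $\lambda$.** We claim that
$$\lambda(x\psi(y))=\lambda(x)\,y, \tag{2}$$
$$\lambda(x)\le0^B\iff x\le0^A. \tag{3}$$

Since $x\psi(y)a=xa$, (R) shows that $x\psi(y)\le a'$ if and only if $x\le a'$. So if $x\not\le a'$, both sides of (2) are $\infty$. Both sides of (3) are then false, as $0^A\le a'$.

Now let $x\le a'$. Then $\lambda(x)=\lambda(x)b$, so
$$\lambda(x)\,y=\varphi(x\vee a)\,\varphi(\psi(y))=\varphi\big(x\psi(y)\vee a\big),$$
which is (2).

By (F4), $\varphi(a\vee0^A)=0^Bb$. Using $\lambda(x)=\lambda(x)b$, $b\le 1^B$, and the fact that $\varphi$ is an order isomorphism, we get
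$$\lambda(x)\le0^B\iff\lambda(x)\le0^Bb\iff x\le a\vee0^A .$$
The last condition holds if $x\le0^A$. Conversely, it implies $x\le1^A$, and hence $x=xx\le xa\vee x0^A\le0^A$. This proves (3). (The same use of idempotence occurs in [7, Lemma 4.5].)

**Step 3: the law (R).** The zero of the gluing is $0=0^B$. By (1) and (3), an element of $A$ lies below $0$ exactly when it lies below $0^A$. So (R) holds for pairs from $A$, as it does for pairs from $B$. For mixed pairs, (1)–(3) give
$$x\le y'\iff\lambda(x)\le y'\iff\lambda(x)y\le0^B\iff x\psi(y)\le0^A\iff\psi(y)\le x'\iff y\le x'.$$
The fourth condition says that $xy\le0$, so (R) holds in both orders. Finally, $'$ is an involution, being one on each of $A$ and $B$. ∎

## 5. Proof of Theorem 1(b)

We use induction on $|C^+|$.

If $C^+=\{1\}$, then $x\vee x'=1$ and $x\wedge x'=0$ for all $x$, by (F2). So $1$ is the top element, and multiplication is meet by (F1). The lattice is therefore distributive, and $C$ is a Boolean algebra.

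Otherwise, choose $c\in C^+$ covering $1$. Then $0$ covers $c'$.

**Step 1: cutting $C$ in two.** The lattice $\{t:t\le0\}$ is finite, being the image of $C^+$ under $'$. It is distributive, because its meet is multiplication. So it has a least element $d$ satisfying $d\vee c'=0$. For $t\le0$ we then have
$$t\not\le c'\iff t\vee c'=0\iff d\le t .$$
In particular $d\not\le c'$. Taking $t=0_x$, we see that
$$A=\{x:0_x\le c'\}\qquad\text{and}\qquad B=\{y:d\le0_y\}$$
partition $C$. Both sets are closed under $'$. We claim that
$$A=\{x:x\sqsubseteq c\},\qquad B=\{y:d\sqsubseteq y\}. \tag{4}$$

For the first equality, $0_x\le c'$ means $c\le1_x$. By (F3) this means $xc\le x$, and $x\le xc$ always holds.

For the second, $d\le0_y$ means $d\le y\le d'$. This gives $d=dd\le dy\le dd'\le d$. Conversely, if $dy=d$, then $d\le y$ because $d\le1$, and $y\le d'$ because $dy\le0$.

By (4), $A$ and $B$ are closed under $\cdot$ and $\vee$. Since $1\in B$, the set $B$ is a subalgebra. For $x\in A$ we have $xc=x$, so $x\le c'\iff x\le0$. Hence $A$ is an algebra with $1^A=c$ and $0^A=c'$. The positive cones of $A$ and $B$ are disjoint nonempty subsets of $C^+$, so the induction hypothesis applies to both.

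**Step 2: the gluing data.** Let $a$ and $b$ be the meet and join of $c$ and $d$ in the monoidal order:
$$a=cd\in A,\qquad b=c\sqcup d\in B .$$
From $d\le1\le c$ we get $d\le a\le c$. So $a\le1^A$, and $a\not\le0^A$ because $d\not\le c'$. For the pair $c,d$, the element $e$ of Theorem 2 is $0_c\vee0_d=c'\vee d=0$. Thus $b\le e'=1$.

By (4), $U$ and $D$ are the intervals $[cd,\,c]$ and $[d,\,c\sqcup d]$ of the distributive lattice $(C,\sqsubseteq)$. They are matched by the mutually inverse maps
$$\varphi(x)=x\sqcup d,\qquad\varphi^{-1}(y)=cy .$$
This is Dedekind's transposition principle: $c(x\sqcup d)=x\sqcup a=x$ for $x\in U$, and $cy\sqcup d=y(c\sqcup d)=y$ for $y\in D$.

Multiplication by $c$ preserves $\cdot$ and $\vee$, and therefore so does $\varphi$. Finally, by (F4) and $cb=c$,
$$\varphi^{-1}(0_b)=c\cdot0\cdot b=c\cdot 0=c(d\vee c')=a\vee c'=a\vee0^A .$$
So $(a,b,\varphi)$ are gluing data.

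**Step 3: the gluing is $C$.** For $x\in A$ and $y\in B$, we have $x\psi(y)=xcby=xy$ in $C$. So $C$ and $A\oplus_\varphi B$ have the same multiplication, unit and involution. Both are algebras, by part (a).

In any algebra these operations determine the order. Indeed, $x\le y\iff xy'\le0$ by (R), and $z\le0\iff zz'=z$ by (F2). Hence $C=A\oplus_\varphi B$, which completes the induction.

The Boolean algebras used are subsets of $C$, so they are finite when $C$ is. Together with part (a), this gives the last sentence of Theorem 1. ∎

## 6. Comparison with the original proof

| Task | In [7] | Here |
|---|---|---|
| Preparation | The Boolean partition (§3) and Lemmas 4.2, 4.5, 4.6 on the sets $\{x:a\sqsubseteq x\}$ | (F1)–(F4) and Theorem 2 |
| A gluing is an algebra | Lemmas 5.1–5.3, with associativity checked by cases on triples, some left to the reader | Two embeddings into a product, and properties (2) and (3) |
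| Decomposition | Lemmas 6.1–6.7, computing with $b=(c\wedge a')\vee d$ and $\varphi(x)=(x\wedge a')\vee d$ | $b=c\sqcup d$, $\varphi(x)=x\sqcup d$, and the transposition principle |
| Distributivity of $\sqsubseteq$ | A further induction, for finite algebras | Already proved, for all algebras |
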